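\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\theory}{\mathbb{T}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\fins}[1]{\exists #1.\,}
\newcommand{\alle}[1]{\forall #1.\,}
\newcommand{\dg}{\mathfrak{D}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Sets}{\mathbf{Set}}

\title{A Henkin proof of constructive completeness\\ for non-discrete languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forssell and Esp\'indola showed constructively that every intuitionistic
first-order theory has a conservative generalized fallible Beth$^\star$ model,
whatever the size of its signature and whether or not equality of symbols is
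decidable. We prove this theorem, together with its Kripke versions for the
disjunction-free fragments, by a direct Henkin construction. The absence of
decidable equality is dealt with by one observation: a constant used in a
derivation either belongs to the old language or can be replaced by a variable.
No Morleyization, chase functor or topos theory is needed.
\end{abstract}

\section{Introduction}

By results going back to G\"odel and Kreisel, completeness for ordinary Kripke
and Beth semantics is out of reach in a constructive metatheory (see
\cite{kreisel,mccarty}). For countable languages, Veldman \cite{veldman} and
de~Swart \cite{deswart} recovered it by admitting fallible models, in which a
node may force $\bot$. There are also constructive completeness theorems for
sheaf and formal space semantics (e.g.\ \cite{coquandsmith}, \cite[D1]{elephant}).
In a sheaf model, however, an existential statement need only be witnessed on a
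cover, so that the individual stages are no longer Tarski models of the
existential consequences of the theory.

Forssell and Esp\'indola \cite{FE} proved that covers can be confined to
disjunction, as in Gabbay's version of Beth semantics \cite{gabbay}, with no
assumption on the size or discreteness of the language. Their theorem
\cite[\S4.1.1]{FE} says that, provably in \textbf{IZF}, every first-order theory
has a conservative generalized fallible Beth$^\star$ model. For the
$\vee$-free fragment one gets a fallible Kripke model, and for the
$\bot,\vee$-free fragment an ordinary one. Their proof, the only one we know of,
first Morleyizes the theory to a regular theory. It then applies the chase
functor and the abstraction lemmas of Forssell and Lumsdaine \cite{FL}, followed
by a constructive form of Joyal's theorem. Finally it sheafifies, and transfers
the result from a category of models to a poset by a covering lemma.

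Our purpose is to show that a canonical model of Henkin theories suffices. The
obstacle to the usual argument is that one cannot decide whether a witnessing
constant $c$ is new, that is, outside the set $D$ of constants already in use.
But a decision is not required. Any derivation involving $c$ either shows that
$c\in D$, or remains correct with a variable in place of $c$
(Lemma~\ref{lem:constants}). If $c$ is reserved for one particular existential
sentence, then adjoining it is conservative in both cases: in the first nothing
has been added, and in the second $\exists$-elimination applies. Witnesses can
therefore be adjoined one at a time, and a directed union takes the place of an
enumeration (Lemma~\ref{lem:henkin}). What results is the \emph{least} Henkin
extension of a theory, which makes the covers stable directly on the poset of
such extensions. It remains only to prove a truth lemma.

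The surrounding ideas are old. Witnessing constants are Henkin's \cite{henkin},
and canonical Kripke models made of theories with witnesses go back to Aczel
\cite{aczel} and Thomason \cite{thomason}. Directed colimits of finite
extensions occur in classical Henkin constructions, recently in \cite{AG}. A
witness that exists only once its existential sentence is established is a closed
version of Dragalin's partial $\varepsilon$-term (see \cite{mints}). Branching
along provable disjunctions is familiar from constructive Beth completeness
\cite[Ch.~13]{TvD}, and our splits play the part of the chase pairs of
\cite{FE}. The idea of treating occurrences of constants separately is taken from
\cite[\S3]{FL}, where all constants are abstracted at once by identifying
occurrences as the derivation demands. Carrying a fixed alternative, here
$c\in D$, through an induction on derivations recalls Friedman's translation
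\cite{friedman}. Our contribution is the one-constant dichotomy and its use to
construct least conservative Henkin extensions without decidable equality.

Section~\ref{sec:henkin} fixes terminology and proves the two lemmas.
Section~\ref{sec:completeness} constructs the model and proves the completeness
theorem. Section~\ref{sec:joyal}, on which nothing earlier depends, reads off
presheaf and sheaf embeddings from the same model. The results of \cite{FE} that
are special to enumerable theories are not our subject.

\section{Constructive Henkin extensions}\label{sec:henkin}

\subsection{Preliminaries}

\subsubsection{Theories and names}

We work in \textbf{IZF}. The only choices we make are indexed by finite lists,
and these are justified by induction on the length. As in \cite{FE}, the signature
$\Sigma$ is an arbitrary set of relation symbols with finite arities,
single-sorted, with functions represented by their graphs. Equality of symbols is
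not assumed decidable. Variables form a countable discrete set, and formulas are
identified up to renaming of bound variables.

We use the intuitionistic calculus of sequents-in-context
$\phi\vdash_{\alg x}\psi$ of \cite[D1.3.1]{elephant}. It consists of identity,
substitution and cut, the equality axioms, the usual axioms and rules for the
connectives and quantifiers, and the distributive and Frobenius axioms. Domains
may be empty. Fix a \emph{fragment}, given by $=,\top,\wedge,\exists$ and any
selection of $\bot,\vee,\rightarrow,\forall$, and a theory $\theory$ in it, that
is, a set of sequents. All formulas and derivations are taken in this fragment,
and clauses about a connective it lacks are to be ignored. The main case is full
first-order logic.

The set $N$ of \emph{names} is generated by two clauses. Every $n\in\mathbb N$ is
a name, called a \emph{numeral}. Every sentence $\fins{y}\psi$ over $\Sigma$ with
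names as constants gives a \emph{witness name} $c_{\fins{y}\psi}$. Names are thus
finite trees, a witness name is not a numeral, and a witness name determines its
sentence. Within a formula a name is an unanalysed constant. We can always tell
a name from a variable, although we cannot in general decide whether two names are
equal.

For $D\subseteq N$, an expression is \emph{over} $D$ if all its constants belong
to $D$. A sequent is \emph{provable over} $D$ if it has a derivation from
$\theory$ all of whose formulas and terms are over $D$. Provability over
$\emptyset$ is provability in $\theory$.

\subsubsection{Generalized Beth structures}

We recall the semantics of \cite[\S4.1.1]{FE}. A \emph{diagram} is a
$\Sigma$-structure in which $=$ is interpreted by a congruence. A \emph{fallible
diagram} also has a truth value for $\bot$; if $\bot$ holds, then the domain is
inhabited and all atomic formulas hold of all its elements. An \emph{inclusion}
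of (fallible) diagrams is an inclusion of domains preserving atomic facts (and
$\bot$). A \emph{tree} in a poset $P$ is a finite binary tree labelled
monotonically by elements of $P$.\footnote{Labels may repeat, as they do in the
trees of chase pairs of \cite{FE}. Also, the wording of \cite{FE} asks every
fallible diagram to be inhabited. This has to be read as we have stated it, since
otherwise no theory that fails to prove $\fins{x}x=x$ could have a conservative
model. When $\theory$ proves that sentence, all the domains we construct are
inhabited.}

\begin{definition}\label{def:beth}
A \emph{generalized (fallible) Beth structure} consists of a poset $P$, a
(fallible) diagram $\dg(p)$ for each $p\in P$, increasing under inclusion, and an
inhabited set $T(p)$ of trees with root $p$ for each $p\in P$, such that:
\begin{enumerate}[(i)]
\item $T(p)$ is closed under initial binary subtrees;
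\item if $t\in T(p)$, then attaching a member of $T(q)$ at each leaf $q$ of $t$
gives a member of $T(p)$, and the subtree of $t$ at any node $q$ is in $T(q)$;
\item if $p\le p'$ and $t\in T(p)$, there is $t'\in T(p')$ each of whose leaves
lies above some leaf of $t$.
\end{enumerate}
Say that a property holds \emph{on a cover of} $p$ if it holds at all leaves $q$
of some $t\in T(p)$. For formulas with parameters from $\dg(p)$, forcing is
defined as follows.
\begin{enumerate}[(a)]
\item For $\theta$ atomic, $\top$ or $\bot$: $p\Vdash\theta$ if
$\dg(q)\vDash\theta$ on a cover of $p$.
\item $p\Vdash\phi\wedge\psi$ if $p\Vdash\phi$ and $p\Vdash\psi$.
\item $p\Vdash\phi\vee\psi$ if, on a cover of $p$, $q\Vdash\phi$ or $q\Vdash\psi$.
\item $p\Vdash\phi\rightarrow\psi$ if every $q\ge p$ that forces $\phi$ forces $\psi$.
\item $p\Vdash\fins{y}\psi$ if, on a cover of $p$, $q\Vdash\psi[d/y]$ for some
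$d\in\dg(q)$.
\item $p\Vdash\alle{y}\psi$ if $q\Vdash\psi[d/y]$ for all $q\ge p$ and $d\in\dg(q)$.
\end{enumerate}
The structure is \emph{Beth$^\star$} if (a) and (e) also hold, as equivalences,
with ``on a cover of $p$'' replaced by ``at $q=p$''. It is a \emph{(fallible)
Kripke structure} if each $T(p)$ contains only the one-node tree.
\end{definition}

A sequent $\phi\vdash_{\alg x}\psi$ \emph{holds} if
$p\Vdash\phi[\alg d/\alg x]$ implies $p\Vdash\psi[\alg d/\alg x]$ for all $p$ and
all $\alg d$ in $\dg(p)$. The structure is a \emph{conservative model} of
$\theory$ if the sequents that hold in it are exactly those provable in $\theory$.

\subsection{Old or generic}

\begin{lemma}\label{lem:constants}
Let $D\subseteq N$ and $c\in N$, and let $\phi\vdash_{y,\alg x}\psi$ be a sequent
over $D$. If $\phi[c/y]\vdash_{\alg x}\psi[c/y]$ is provable over $D\cup\{c\}$,
then $c\in D$ or $\phi\vdash_{y,\alg x}\psi$ is provable over $D$.
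\end{lemma}

\begin{proof}
Fix a derivation, and rename $y$ so that it does not occur there. For a term or
formula $e$ over $D\cup\{c\}$ not containing $y$, a \emph{lift} of $e$ is an
expression $e'$ over $D$ with $e'[c/y]=e$. To lift a sequent, lift its two
formulas and add $y$ to its context. We need two facts.

\emph{Lifts exist.} Each of the finitely many occurrences of a name in $e$ is an
element of $D$ or is equal to $c$. Choose one alternative for each occurrence.
Keep the name in the first case and write $y$ in the second.

\emph{Two lifts of the same expression are equal, or else $c\in D$.} The two
lifts have the same shape and the same relation symbols. Compare their terms
position by position. Where both have a name, or both have a variable, they
agree. The only other possibility is that one has $y$ and the other a name
$d\in D$, and then $c=d\in D$.

We show by induction that, for every sequent $\sigma$ of the derivation and every
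lift $\sigma'$ of $\sigma$, either $c\in D$ or $\sigma'$ is provable over $D$. By
the second fact it suffices to show this for one lift. An axiom of $\theory$
contains no names, so adding $y$ to its context gives a provable lift. Otherwise
$\sigma$ is the conclusion of an instance of a logical axiom or rule scheme.
Choose a lift of the formula or term assigned to each schematic letter, and add
$y$ to all contexts; in the substitution rule, substitute $y$ for itself. Since
$y$ is new, the side conditions on variables are preserved, and $[c/y]$ commutes
with the operations occurring in the scheme. So we have an instance of the same
scheme, over $D$, whose premises and conclusion lift the original ones. By the
induction hypothesis, either $c\in D$ or all its premises are provable over $D$,
and in the latter case so is its conclusion.
\end{proof}

\subsection{Least Henkin extensions}

\begin{definition}
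A \emph{condition} is a pair $p=(D,F)$, with $D\subseteq N$ and $F$ a set of
sentences over $D$, such that
\begin{enumerate}[(C1)]
\item if $c=c_{\fins{y}\psi}$ belongs to $D$, then $\psi[c/y]\in F$;
\item the numerals in $D$ are bounded by some natural number.
\end{enumerate}
Conditions are ordered by inclusion in both components. For a sentence $\theta$
over $D$, write $p\vdash\theta$ if $\gamma\vdash\theta$ is provable over $D$ for
some finite conjunction $\gamma$ of members of $F$. The condition $p$ is
\emph{Henkin} if $p\vdash\fins{y}\psi$ implies $c_{\fins{y}\psi}\in D$.
\end{definition}

\begin{lemma}\label{lem:henkin}
Above each condition $p=(D,F)$ there is a least Henkin condition $p^*$. If
$\theta$ is a sentence over $D$ and $p^*\vdash\theta$, then $p\vdash\theta$.
\end{lemma}

\begin{proof}
When $p\vdash\fins{y}\psi$, a \emph{step} leads from $p$ to the condition
\[p'=\bigl(D\cup\{c\},\ F\cup\{\psi[c/y]\}\bigr),\qquad c=c_{\fins{y}\psi}.\]
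A step is conservative. For suppose $\theta$ is over $D$ and $p'\vdash\theta$.
Then $\gamma\wedge\psi[c/y]\vdash\theta$ is provable over $D\cup\{c\}$ for some
conjunction $\gamma$ from $F$, and Lemma~\ref{lem:constants} leaves two cases. If
$c\in D$, then $p'=p$ by (C1). If $\gamma\wedge\psi\vdash_y\theta$ is provable
over $D$, then so is $\gamma\wedge\fins{y}\psi\vdash\theta$. In both cases
$p\vdash\theta$.

Let $p^*$ be the union of all conditions reached from $p$ in finitely many steps.
A step available at one condition is available at any larger one. So if $q$ and
$r$ are reached from $p$, we can perform the steps leading to $q$ after those
leading to $r$, and reach a condition above both. The union is therefore
directed. It satisfies (C1), and also (C2), as steps add no numerals.

A derivation involves only finitely many names and sentences. Hence
$p^*\vdash\theta$ implies $q\vdash\theta$ for some $q$ reached from $p$. If
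$\theta$ is over $D$, conservativity of steps gives $p\vdash\theta$. If $\theta$
is existential, one more step from $q$ adds its witness name, so $p^*$ is Henkin.
Finally, a step from a condition below a Henkin condition $r$ stays below $r$, by
the Henkin property and (C1). Thus $p\le r$ implies $p^*\le r$.
\end{proof}

\section{Kripke and generalized Beth completeness}\label{sec:completeness}

\subsection{The canonical structure}

Let $P$ be the poset of Henkin conditions $p=(D_p,F_p)$. Let $\dg(p)$ have domain
$D_p$, and let an atomic sentence (equations included) or $\bot$ be true in it
just when $p$ proves that sentence. The equality axioms make $=$ a congruence. If
$p\vdash\bot$, then $p$ proves every sentence over $D_p$, including
$\fins{y}y=y$, so $D_p$ is inhabited. Thus $\dg(p)$ is a fallible diagram, and it
increases with $p$. If the fragment lacks $\bot$, we take $\dg(p)$ to be an
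ordinary diagram.

For $p\in P$ and a sentence $\phi$ over $D_p$, put
\[p+\phi=(D_p,\ F_p\cup\{\phi\})^*.\]
By Lemma~\ref{lem:henkin}, $p\le p'$ implies $p+\phi\le p'+\phi$. By the same
lemma, for $\theta$ over $D_p$,
\begin{equation}\label{eq:deduction}
p+\phi\vdash\theta\quad\Longrightarrow\quad
\gamma\wedge\phi\vdash\theta\ \text{ is provable over $D_p$}
\end{equation}
for some conjunction $\gamma$ from $F_p$.

A \emph{split} of $p$ is a pair $(p+\phi_0,\ p+\phi_1)$ where
$p\vdash\phi_0\vee\phi_1$. Let $T(p)$ be the set of trees with root $p$ in which
the two children of each inner node form a split of that node.

\begin{lemma}\label{lem:covers}
The triple $(P,\dg,T)$ is a generalized fallible Beth structure. If $\theta$ is a
sentence over $D_p$ and $q\vdash\theta$ on a cover of $p$, then $p\vdash\theta$.
\end{lemma}

\begin{proof}
The one-node tree is in $T(p)$, and (i) and (ii) of Definition~\ref{def:beth}
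are immediate. We prove (iii) and the second assertion by induction on
$t\in T(p)$. Both are trivial for the one-node tree. Otherwise $t$ consists of a
split $(p+\phi_0,\ p+\phi_1)$ and trees $t_i\in T(p+\phi_i)$.

If $p\le p'$, then $(p'+\phi_0,\ p'+\phi_1)$ is a split of $p'$ and
$p+\phi_i\le p'+\phi_i$. Attaching to this split the trees that the induction
hypothesis provides for $t_0$ and $t_1$ gives the required $t'$.

If all leaves of $t$ prove $\theta$, then $p+\phi_i\vdash\theta$ for $i=0,1$ by
induction. Since $p\vdash\phi_0\vee\phi_1$, we get $p\vdash\theta$ from
\eqref{eq:deduction} and $\vee$-elimination.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:truth}
For every $p\in P$ and every sentence $\theta$ over $D_p$, we have
$p\Vdash\theta$ if and only if $p\vdash\theta$.
\end{lemma}

\begin{proof}
We use induction on the number of connectives and quantifiers in $\theta$, for
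all $p$ at once. Conjunction is immediate.

Let $\theta$ be atomic, $\top$, $\bot$, a disjunction or an existential sentence,
and suppose $p\Vdash\theta$. By the forcing clause, the induction hypothesis and
the introduction rules, $q\vdash\theta$ on a cover of $p$. So $p\vdash\theta$ by
Lemma~\ref{lem:covers}. Conversely, suppose $p\vdash\theta$. If $\theta$ is
atomic, $\top$ or $\bot$, use the one-node tree. If $\theta=\phi_0\vee\phi_1$,
use the split $(p+\phi_0,\ p+\phi_1)$, where $p+\phi_i\Vdash\phi_i$ by induction.
If $\theta=\fins{y}\psi$, then $c=c_\theta$ belongs to $D_p$ and
$\psi[c/y]\in F_p$. So $p\Vdash\psi[c/y]$ by induction, and the one-node tree
serves again.

Let $\theta$ be $\phi\rightarrow\psi$ or $\alle{y}\psi$. If $p\vdash\theta$, then
every $q\ge p$ proves $\theta$, and $p\Vdash\theta$ follows from the elimination
rules and the induction hypothesis.

Suppose $p\Vdash\phi\rightarrow\psi$. By induction $p+\phi$ forces $\phi$. Hence
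it forces $\psi$, and so proves $\psi$. Now \eqref{eq:deduction} gives
$p\vdash\phi\rightarrow\psi$.

Suppose $p\Vdash\alle{y}\psi$. By (C2) there is a numeral $n\notin D_p$. Then
$(D_p\cup\{n\},F_p)^*$ forces $\psi[n/y]$, and so proves it. By
Lemma~\ref{lem:henkin}, $\gamma\vdash\psi[n/y]$ is provable over $D_p\cup\{n\}$
for some conjunction $\gamma$ from $F_p$. As $n\notin D_p$,
Lemma~\ref{lem:constants} shows that $\gamma\vdash_y\psi$ is provable over $D_p$.
Hence $p\vdash\alle{y}\psi$.
\end{proof}

\begin{theorem}[Forssell--Esp\'indola]\label{thm:main}
Every first-order theory, over a signature of any size and not necessarily
discrete, has a conservative generalized fallible Beth$^\star$ model. Every
theory in the $\vee$-free fragment has a fallible Kripke model, and every theory
in the $\bot,\vee$-free fragment a Kripke model, conservative for the fragment in
question.
\end{theorem}

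\begin{proof}
Take $(P,\dg,T)$ for the given theory and fragment. By Lemma~\ref{lem:truth}, an
atomic sentence, $\top$ or $\bot$ is forced at $p$ exactly when it is true in
$\dg(p)$. By the same lemma and the Henkin property, $p\Vdash\fins{y}\psi$
exactly when $p\Vdash\psi[d/y]$ for some $d\in D_p$. So the structure is
Beth$^\star$. A sequent provable in $\theory$ holds in it, by substitution and
Lemma~\ref{lem:truth}.

Conversely, suppose $\phi\vdash_{\alg x}\psi$ holds. Take a list
$\alg n=n_1,\dots,n_k$ of distinct numerals of the same length as $\alg x$, and
put $D=\{n_1,\dots,n_k\}$. The node $(D,\{\phi[\alg n/\alg x]\})^*$ forces
$\phi[\alg n/\alg x]$. Hence it forces, and so proves, $\psi[\alg n/\alg x]$. By
Lemma~\ref{lem:henkin}, $\phi[\alg n/\alg x]\vdash\psi[\alg n/\alg x]$ is
provable over $D$. Since $n_i\notin\{n_1,\dots,n_{i-1}\}$, applying
Lemma~\ref{lem:constants} to $n_k,\dots,n_1$ in turn shows that $\theory$ proves
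$\phi\vdash_{\alg x}\psi$.

Without $\vee$ there are no splits, so the structure is a fallible Kripke
structure. If $\bot$ is absent too, its diagrams are ordinary ones.
\end{proof}

\section{Joyal's theorem and sheaf completeness}\label{sec:joyal}

In \cite{FE}, embeddings of the syntactic category into presheaves and sheaves on
suitable categories of models come first, and Theorem~\ref{thm:main} is deduced
from them. We close by going the other way, for the particular poset $P$. For
this we need a form of the abstraction lemma of \cite[\S3]{FL}, which follows by
iterating Lemma~\ref{lem:constants}.

\begin{lemma}\label{lem:abstraction}
Let $\phi\vdash_{\alg z,\alg x}\psi$ be a sequent without names, and suppose that
$\phi[\alg c/\alg z]\vdash_{\alg x}\psi[\alg c/\alg z]$ is provable over
$\{c_1,\dots,c_k\}$, where $\alg c=c_1,\dots,c_k$. Then $\theory$ proves
$\rho\wedge\phi\vdash_{\alg z,\alg x}\psi$ for some conjunction $\rho$ of
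equations $z_i=z_j$ with $c_i=c_j$.
\end{lemma}

\begin{proof}
Use induction on $k$, the case $k=0$ being trivial. Apply
Lemma~\ref{lem:constants} to $c_k$ and $D=\{c_1,\dots,c_{k-1}\}$. If $c_k$ can be
replaced by $z_k$, apply the induction hypothesis with $z_k$ counted among
$\alg x$. If $c_k=c_i$ for some $i<k$, apply it to $\phi[z_i/z_k]$ and
$\psi[z_i/z_k]$, and add $z_i=z_k$ to $\rho$.
\end{proof}

Let $\mathcal C_\theory$ be the syntactic category of $\theory$ in its fragment
\cite[D1.4]{elephant}. Define $\Ev\colon\mathcal C_\theory\to\Sets^P$ by letting
$\Ev[\alg x\mid\phi](p)$ be the set of $\alg d$ in $D_p$ with
$p\vdash\phi[\alg d/\alg x]$, modulo the congruence of $\dg(p)$. The argument for
right adjoints below is that of Joyal's theorem \cite[Thm.~6.3.5]{MR}, in the
constructive form of \cite[\S3]{FE}.

\begin{corollary}
The functor $\Ev$ is regular and conservative, and preserves every right adjoint
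$\forall_f$ to pullback of subobjects that exists in $\mathcal C_\theory$.
Suppose the fragment contains $\bot$ and $\vee$, and give $P^{\mathrm{op}}$ the
coverage consisting of the splits and of the empty family on each $p$ with
$p\vdash\bot$. Then $\Ev$ followed by sheafification is coherent and
conservative, and preserves the same right adjoints.
\end{corollary}

\begin{proof}
Each Henkin condition gives $=,\top,\wedge,\exists$ their Tarski meaning, and the
regular structure of $\Sets^P$ is pointwise. So $\Ev$ is regular. It is
conservative by the proof of Theorem~\ref{thm:main}.

Let $f\colon[\alg x\mid\phi]\to[\alg y\mid\psi]$ be given by
$\lambda(\alg x,\alg y)$, let $\theta(\alg x)$ define a subobject of its domain,
and let $\chi(\alg y)$ define $\forall_f\theta$. Since $\Ev$ preserves pullbacks,
$\Ev\chi\le\forall_{\Ev f}\Ev\theta$. Conversely, let $\alg b$ represent an
element of the right-hand side at $p$. For distinct numerals $\alg n$ outside
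$D_p$, adjoin $\alg n$ to $D_p$ and $\lambda(\alg n,\alg b)$ to $F_p$. The least
Henkin extension then proves $\theta(\alg n)$. By Lemmas~\ref{lem:henkin}
and~\ref{lem:constants}, some sequent
$\gamma\wedge\lambda(\alg x,\alg b)\vdash_{\alg x}\theta$ is provable over $D_p$,
with $\gamma$ a conjunction from $F_p$. List the occurrences of names in the
derivation as $\alg c$, and write $\gamma=\gamma'[\alg c/\alg z]$ with $\gamma'$
free of names. Lemma~\ref{lem:abstraction}, applied to the list $\alg b,\alg c$,
gives $\rho(\alg y,\alg z)$ such that $\xi=\fins{\alg z}(\rho\wedge\gamma')$
satisfies $p\vdash\xi(\alg b)$ and $\theory$ proves
$\xi\wedge\lambda\vdash_{\alg x,\alg y}\theta$. By adjointness $\theory$ proves
$\xi\wedge\psi\vdash_{\alg y}\chi$, so $p\vdash\chi(\alg b)$.

For the last assertion, Lemma~\ref{lem:covers} and $\bot$-elimination show that
the given families form a coverage and that each $\Ev[\alg x\mid\theta]$ is closed
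in $\Ev[\alg x\mid\top]$. By the choice of covers, $\Ev(\phi\vee\psi)$ is the
closure of $\Ev\phi\cup\Ev\psi$, and $\Ev\bot$ is the closure of the empty
subobject. Sheafification is regular, and it identifies the closed subobjects of
a presheaf with the subobjects of the associated sheaf, compatibly with order and
pullback \cite[Ch.~V]{MM}. The assertion follows.
\end{proof}

\end{document}
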